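\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Vertices of a tropical curve and integration by parts]{Bounding the number of vertices of a tropical curve by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
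We give a short proof of Yu's theorem that the area of a tropical curve controls how many vertices it has in a compact set. We integrate the Hessian determinant of a smoothed distance function over the product of the curve with itself. Every vertex contributes at least $\pi$, and one integration by parts bounds the total. The resulting bound is quadratic in the area and independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{sec:intro}

A classical fact about algebraic curves serves as motivation. A reduced curve of degree $d$ in the complex projective plane has at most $d(d-1)/2$ singular points, and its area is proportional to $d$. One expects a quadratic bound here, because singular points record how the curve meets itself. In this note we examine how a tropical curve meets itself, and obtain a simple proof of the following theorem.

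\begin{theorem}[{Yu \cite[Theorem 1.1]{Yu}}]\label{thm:main}
Fix $n\ge2$, an open set $U\subset\R^n$, a compact set $K\subset U$ and a real number $A>0$. Then there is an integer $N$ such that every tropical curve in $U$ of area at most $A$ has at most $N$ vertices in $K$.
\end{theorem}

The terms have the same meaning as in \cite{Yu}. We recall it.

\begin{definition}
A \emph{tropical curve} in $U$ is a finite one-dimensional polyhedral complex $G$ in $U$, with the following data and properties.
\begin{enumerate}
\item[(i)] $G$ is closed in $U$. Thus each end of an edge either is a vertex or leaves every compact subset of $U$.
\item[(ii)] At least three edges meet at each vertex.
\item[(iii)] Each edge $e$ carries a \emph{weight} $w_e\in\Z^n\setminus0$, parallel to $e$ and defined up to sign.
\item[(iv)] (\emph{Balancing.}) At each vertex $v$ we have $\sum_{e\ni v}w_{v,e}=0$, where $w_{v,e}=\pm w_e$ points from $v$ into $e$.
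\end{enumerate}
We write $V(G)$ for the set of vertices.
\end{definition}

\begin{definition}
The \emph{area} of $G$ is $\Area(G)=\sum_e|e|\,|w_e|$, where the length $|e|$ and the norm $|w_e|$ are Euclidean.
\end{definition}

\begin{remark}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{Yu}. It covers $K$ by simplices, bounds the weights, modifies the curve near the boundary of each simplex, identifies the area with an intersection number, and counts vertices along a covering family of paths. Its bound has degree four in $A$. For curves of fixed degree and genus in the whole of $\R^n$, Nishinou and Siebert \cite[Proposition 2.1]{NS} had obtained a related finiteness result from plane projections and Newton polygons. We need none of these steps.
\end{remark}

Here is the idea. For two non-parallel edges $e,f$ issuing from a vertex $v$, the graph of the distance $|x-y|$ over $e\times f$ is a piece of a cone with apex above $(v,v)$. Its Monge--Amp\`ere measure therefore has an atom at $(v,v)$. We count the vertices through these atoms. On the other hand, a Hessian determinant is a divergence, so we can bound the total mass by integrating by parts on $G\times G$.

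The balancing condition says precisely that there are no boundary terms. Choose a sign for each $w_e$, and parametrize $e$ with velocity $w_e$:
\[x_e(s)=p_e+s\,w_e,\qquad s\in I_e .\]
As $I_e$ has length $|e|/|w_e|$, we have
\begin{equation}\label{eq:area}
\Area(G)=\sum_e\int_{I_e}|w_e|^2\,ds .
\end{equation}

\begin{lemma}\label{lem:stokes}
Let $F(x,a)$ be a smooth function on $U\times\R^n$ which is linear in $a$ and vanishes for $x$ outside a compact subset of $U$. Then
\[\sum_e\int_{I_e}\frac{d}{ds}F\big(x_e(s),w_e\big)\,ds=0 .\]
\end{lemma}
\begin{proof}
By the fundamental theorem of calculus, the left side is $-\sum_v\sum_{e\ni v}F(v,w_{v,e})$. Each inner sum vanishes by linearity and balancing.
\end{proof}

We shall prove Theorem \ref{thm:main} in the following form.

\begin{theorem}\label{thm:cutoff}
Let $\phi\ge0$ be a smooth function with compact support in $U\times U$, such that $\phi>1$ on $K\times K$. Let $C\ge0$ be such that the Hessian of $\phi$ satisfies $D^2\phi(\eta,\eta)\ge-C|\eta|^2$ at every point, for all $\eta\in\R^{2n}$. Then every tropical curve $G$ of finite area in $U$ satisfies
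\[\pi\cdot\#\big(V(G)\cap K\big)\le C\cdot\Area(G)^2 .\]
\end{theorem}

Such $\phi$ and $C$ exist and can be chosen in terms of $U$ and $K$ alone. So Theorem \ref{thm:main} follows, with $N=\lfloor CA^2/\pi\rfloor$.

Theorem \ref{thm:cutoff} results from estimating a single integral, from above in Section \ref{sec:upper} and from below in Section \ref{sec:lower}. Section \ref{sec:example}, which is not needed for the proof, makes $C$ explicit and shows that the exponent $2$ is optimal.

\begin{remark}
We invoke no outside result, but the tools are borrowed. Proposition \ref{prop:upper} is an inequality of Chern--Levine--Nirenberg type \cite{CLN}; for versions with convex functions see \cite{Lagerberg,EZ}. Lemma \ref{lem:stokes} is the known fact that a balanced complex defines a closed supercurrent \cite{Lagerberg,CLD}. Identity \eqref{eq:identity} underlies Iwaniec's very weak Hessian, see \cite{LP}. The kernel $|x-y|$ on two copies of a system comes from interaction Morawetz estimates; see \cite{Moini} for a kinetic version.

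The closest argument that we know is due to Serre \cite{Serre}. He estimates collisions of hard spheres by attaching a determinantal mass to the vertices of a balanced graph, using Minkowski's problem and compensated integrability. For $n=2$, it is also standard that the Monge--Amp\`ere measure of a tropical polynomial sits at the vertices of its curve, see for instance \cite{KLSS}. What we add is the observation that the distance function on $G\times G$ detects every vertex, in any codimension.
\end{remark}

\section{Bound on the mass by the area}\label{sec:upper}

Let $\phi$, $C$ and $G$ be as in Theorem \ref{thm:cutoff}. For an ordered pair of edges $(e,f)$, possibly equal, put $a=w_e$ and $b=w_f$. We regard a smooth function $g$ on $U\times U$ as the function $g(x_e(s),x_f(t))$ on $I_e\times I_f$, and denote its partial derivatives by subscripts. Thus $g_s$ is the derivative of $g$ along the vector $(a,0)$, and $g_t$ is its derivative along $(0,b)$. We abbreviate
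\[\iint h=\sum_{(e,f)}\int_{I_e\times I_f}h\,ds\,dt .\]
For $\epsilon>0$, put
\[u(x,y)=\sqrt{\epsilon^2+|x-y|^2},\qquad M_\epsilon=u_{ss}u_{tt}-u_{st}^2 .\]
The function $u$ is smooth and convex, and it is $1$-Lipschitz in each of $x$ and $y$. Hence
\begin{equation}\label{eq:u}
M_\epsilon\ge0,\qquad |u_s|\le|a|,\qquad |u_t|\le|b| .
\end{equation}
The \emph{mass} that we estimate is $\iint\phi M_\epsilon$.

\begin{proposition}\label{prop:upper}
For every $\epsilon>0$, we have $\iint\phi M_\epsilon\le C\cdot\Area(G)^2$.
\end{proposition}
\begin{proof}
Put
\[P=\phi\,(u_su_{tt}-u_tu_{st})+\phi_su_t^2-\phi_tu_su_t ,\]
and let $Q$ be the same expression with the subscripts $s$ and $t$ exchanged. The product rule gives
\[P_s=\phi M_\epsilon+\phi_{ss}u_t^2-\phi_{st}u_su_t+\big[\phi\,(u_su_{stt}-u_tu_{sst})+\phi_s(u_su_t)_t-\phi_t(u_su_t)_s\big].\]
The bracket changes sign when $s$ and $t$ are exchanged. Therefore
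\begin{equation}\label{eq:identity}
\begin{split}
P_s+Q_t&=2\phi M_\epsilon+\phi_{ss}u_t^2-2\phi_{st}u_su_t+\phi_{tt}u_s^2\\
&=2\phi M_\epsilon+D^2\phi(\eta,\eta),\qquad\text{where }\eta=(u_t\,a,\,-u_s\,b).
\end{split}
\end{equation}

Each term of $P$ contains the subscript $s$ exactly once. So for fixed $f$ and $t$, we have $P=F(x_e(s),w_e)$, where $F(x,a)$ is a smooth function, independent of $e$ and linear in $a$. Each term also contains $\phi$ or a derivative of $\phi$, so $F$ vanishes for $x$ outside a compact subset of $U$. Lemma \ref{lem:stokes} now gives $\iint P_s=0$, and symmetrically $\iint Q_t=0$.

By \eqref{eq:u} we have $|\eta|^2\le2|a|^2|b|^2$. Integrating \eqref{eq:identity} and using \eqref{eq:area}, we get
\[\iint\phi M_\epsilon=-\frac12\iint D^2\phi(\eta,\eta)\le C\iint|a|^2|b|^2=C\cdot\Area(G)^2 .\qedhere\]
\end{proof}

\section{Bound on the number of vertices by the mass}\label{sec:lower}

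We keep the same notation and let $\epsilon$ tend to zero.

\begin{proposition}\label{prop:lower}
We have $\liminf_{\epsilon\to0}\iint\phi M_\epsilon\ge\pi\cdot\#\big(V(G)\cap K\big)$.
\end{proposition}
\begin{proof}
Let $v$ be a vertex in $K$, and let $e,f$ be distinct edges at $v$, making an angle $\theta\in(0,\pi]$. We claim that
\begin{equation}\label{eq:pair}
\liminf_{\epsilon\to0}\int_{I_e\times I_f}\phi M_\epsilon\,ds\,dt\ge\frac{\pi-\theta}{2} .
\end{equation}
Since $\phi M_\epsilon\ge0$, we may assume that $\theta<\pi$. Translating or reversing a parameter does not change the integral, so we may also assume that $x_e(s)=v+sa$ and $x_f(t)=v+tb$, with $s,t\ge0$.

The linear map $(s,t)\mapsto z=sa-tb$ sends the quadrant $s,t\ge0$ bijectively onto a plane sector of angle $\pi-\theta$. Its Jacobian $J$ is at least $1$, because
\[J^2=|a|^2|b|^2-\langle a,b\rangle^2\]
is a positive integer. On a Euclidean plane, the function $\sqrt{\epsilon^2+|z|^2}$ has Hessian determinant $\epsilon^2/(\epsilon^2+|z|^2)^2$. The chain rule multiplies this by $J^2$, while the area element of the plane is $dz=J\,ds\,dt$. Hence
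\[M_\epsilon\,ds\,dt=J\,\frac{\epsilon^2\,dz}{(\epsilon^2+|z|^2)^2} .\]
Choose $r>0$, independent of $\epsilon$, so small that the part $|z|\le r$ of the sector comes from points of $e\times f$ where $\phi\ge1$. In polar coordinates, the integral in \eqref{eq:pair} is then at least
\[(\pi-\theta)\int_0^r\frac{\epsilon^2\rho\,d\rho}{(\epsilon^2+\rho^2)^2}=\frac{\pi-\theta}{2}\cdot\frac{r^2}{r^2+\epsilon^2} .\]
This proves the claim.

Now pick three edges at $v$, with pairwise angles $\theta_{12},\theta_{13},\theta_{23}$. The triangle inequality for angles, applied through the opposite of the third direction, gives $\theta_{12}\le(\pi-\theta_{13})+(\pi-\theta_{23})$. So by \eqref{eq:pair}, the six ordered pairs of these edges contribute in the limit at least
\[3\pi-\theta_{12}-\theta_{13}-\theta_{23}\ge\pi .\]
Two distinct edges share at most one vertex, so no pair is used for two vertices. All the remaining pairs contribute non-negatively, and the proposition follows.
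\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} together prove Theorem \ref{thm:cutoff}, and with it Theorem \ref{thm:main}.

\section{An explicit bound and an example with quadratically many vertices}\label{sec:example}

A good choice of $\phi$ gives a bound which involves neither $n$ nor the shape of $K$.

\begin{corollary}\label{cor:explicit}
Suppose that $U$ contains the open ball of radius $\delta>0$ around each point of $K$. Then a tropical curve in $U$ of area at most $A$ has at most $\frac2\pi(A/\delta)^2$ vertices in $K$.
\end{corollary}
\begin{proof}
We may assume that $K\ne\emptyset$. Let $0<r<\delta$ and $\lambda>1$. For $q\in\R^{2n}$, put
\[\psi(q)=\max\Big\{0,\ \max_{p\in K\times K}\big(1-|q-p|^2/r^2\big)\Big\} .\]
This function is continuous, equals $1$ on $K\times K$, and has compact support in $U\times U$. Moreover $\psi(q)+|q|^2/r^2$ is convex, being the maximum of $|q|^2/r^2$ and a family of affine functions. Let $\phi$ be the convolution of $\lambda\psi$ with a smooth non-negative kernel of integral $1$, supported close enough to $0$. Then $\phi$ satisfies the hypotheses of Theorem \ref{thm:cutoff} with $C=2\lambda/r^2$. It remains to let $\lambda\to1$ and $r\to\delta$.
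\end{proof}

\begin{example}
Take $U=(-2,2)^n$, $K=[-1,1]^n$ and $\delta=1$. In the plane of the first two coordinates, draw the $2m$ lines $x_1=i/m$ and $x_2=i/m$, for $i=1,\dots,m$. With primitive weights, they cut out a tropical curve in $U$ of area $A=8m$. It has $m^2=A^2/64$ vertices in $K$. So the exponent $2$ in Corollary \ref{cor:explicit} cannot be lowered, in any dimension.
\end{example}

\begin{thebibliography}{10}

\bibitem{CLD}
A.~Chambert-Loir and A.~Ducros.
\newblock Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich.
\newblock arXiv:1204.6277, 2012.

\bibitem{CLN}
S.~S. Chern, H.~I. Levine, and L.~Nirenberg.
\newblock Intrinsic norms on a complex manifold.
\newblock In {\em Global Analysis (Papers in Honor of K. Kodaira)}, pages 119--139. Univ. Tokyo Press, 1969.

\bibitem{EZ}
F.~Elkhadhra and K.~Zahmoul.
\newblock $m$-potential theory and $m$-generalized Lelong numbers associated with $m$-positive supercurrents.
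\newblock arXiv:2011.09668, 2020.

\bibitem{KLSS}
N.~Kalinin, E.~Lupercio, H.~Serrano, and M.~Shkolnikov.
\newblock Many-point tropical relaxation and the Monge--Amp\`ere equation.
\newblock arXiv:2607.25878, 2026.

\bibitem{Lagerberg}
A.~Lagerberg.
\newblock Super currents and tropical geometry.
\newblock arXiv:1008.2856, 2010.

\bibitem{LP}
M.~Lewicka and M.~R. Pakzad.
\newblock Convex integration for the Monge--Amp\`ere equation in two dimensions.
\newblock arXiv:1508.01362, 2015.

\bibitem{Moini}
N.~Moini.
\newblock Kinetic interaction Morawetz and concentration estimates.
\newblock arXiv:2109.05004, 2021.

\bibitem{NS}
T.~Nishinou and B.~Siebert.
\newblock Toric degenerations of toric varieties and tropical curves.
\newblock {\em Duke Math. J.}, 135(1):1--51, 2006.

\bibitem{Serre}
D.~Serre.
\newblock Hard spheres dynamics: weak vs strong collisions.
\newblock arXiv:2002.09157, 2020.

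\bibitem{Yu}
T.~Y. Yu.
\newblock The number of vertices of a tropical curve is bounded by its area.
\newblock {\em Enseign. Math.}, 60(3/4):257--271, 2014. arXiv:1306.3497.

\end{thebibliography}

\end{document}
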